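\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fG}{\mathfrak G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gen}[1]{\langle #1\rangle}

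\title{A Characterization of $C^*$-Algebras of Finite Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separable unital $C^*$-algebra has finite complexity exactly when it is nuclear, all its ideals satisfy the UCT, and it is approximately finite-dimensional away from a small, almost central element. Its complexity rank is then at most $\omega$. Thus the hierarchy of Willett and Yu stops at $\omega$, which rules out all larger ordinals in a question of Jaime and Willett. As an application, a uniform Roe algebra has finite complexity if and only if the underlying space has property~A.
\end{abstract}

\maketitle

\section{Introduction}

Willett and Yu \cite{WY} measure the complexity of a unital $C^*$-algebra by cutting it in two along an almost central element, and repeating this until only finite-dimensional pieces remain. If the process ends, the algebra has \emph{finite complexity}, and the length of the process is an ordinal, its \emph{complexity rank}. They proved that separable algebras of finite complexity are nuclear and satisfy the UCT. They also showed that the UCT problem is equivalent to finite complexity of certain Kirchberg algebras. This raises two basic problems: which algebras does the method reach, and how long is the hierarchy?

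Earlier exact computations concern ranks at most two. Jaime and Willett \cite{JW} determined the rank of unital UCT Kirchberg algebras. An and Liu \cite{AL} showed that rank one forces real rank zero. An, Li and Liu \cite{ALL} proved that AT algebras of real rank zero have rank at most one. In \cite[Section~6]{JW}, Jaime and Willett ask which ordinals are complexity ranks. They raise the possibility that the rank of a uniform Roe algebra equals the transfinite decomposition complexity of the space.

We characterize finite complexity and bound the length of the hierarchy. No assumption is made on ideals, traces, real rank or $\mathcal Z$-stability. Roughly speaking, an algebra has \emph{thin walls} if each finite subset is almost finite-dimensional away from an almost central positive element, many copies of which fit into its complement (Definition~\ref{def:wall}). This condition involves neither ordinals nor $K$-theory.

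\begin{theorem}\label{thm:main}
For a separable unital $C^*$-algebra $A$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A$ has finite complexity.
\item[(ii)] $A$ is nuclear, $A$ has thin walls, and every ideal of $A$ satisfies the UCT.
\item[(iii)] $A$ has complexity rank at most $\omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:omega}
No ordinal greater than $\omega$ is the complexity rank of a unital $C^*$-algebra, separable or not.
\end{corollary}

Uniform Roe algebras were known to have finite complexity when the space has finite decomposition complexity \cite[Appendix~A.2]{WY}. Combining Theorem~\ref{thm:main} with a matching result of Guo, Li, Zhang and Zhu \cite{GLZZ} gives the exact condition.

\begin{corollary}\label{cor:roe}
Let $Z$ be a discrete metric space of bounded geometry. Then $C^*_u(Z)$ has finite complexity if and only if $Z$ has property~A. In that case its rank is at most $\omega$.
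\end{corollary}

We do not decide the UCT problem, and we do not determine which ordinals up to $\omega$ occur as ranks.

Thin walls are obtained from finite complexity by transfinite induction (Proposition~\ref{prop:thin}). For the converse, we must construct subalgebras of finite rank inside $A$. Relative to finitely many ideals, the UCT makes $A$ equivalent in $KK$-theory to a limit of $\cO_\infty$-stable algebras $Q$ of finite rank (Proposition~\ref{prop:models}). Such a $Q$ need not embed in $A$. However, a representation of $Q$ only has to be realized over a wall, and a thin wall leaves enough room for that (Lemma~\ref{lem:step}). Passing to ever thinner walls produces a subalgebra which, modulo an AF ideal, is a quotient of $Q$ (Proposition~\ref{prop:limit}). It has finite rank, and one further cut decomposes $A$ over it and two finite-dimensional algebras.

Thin walls are modelled on Lin's tracially AF algebras \cite{Lin}. Realizing a prescribed algebra modulo an AF ideal is an idea from Kirchberg's work on the CAR algebra \cite{Ki}. Lemma~\ref{lem:KK} adapts the stable uniqueness technique of Lin and of Dadarlat and Eilers \cite{DE}. A related device, which moves a boundary region into the interior, appears in \cite{GLZZ}.

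\section{Preliminaries}

Ideals are closed and two-sided, and $\gen a$ is the ideal generated by $a$. The notations $a\approx_\eps b$ and $a\in_\eps S$ indicate distance less than $\eps$. We write $a\lhd b$ if $a,b$ are positive contractions with $ab=a$, and $[a]$ for the Cuntz class of $a$. For a sequence of algebras $C_n$, put $C_\infty=\prod C_n/\bigoplus C_n$. Hilbert modules are countably generated. We freely use that order zero maps from finite-dimensional algebras lift. We also use that $\cO_\infty$-stability passes to stably isomorphic algebras, extensions and inductive limits \cite{TW}.

\begin{definition}[\cite{WY}]\label{def:dec}
A unital $C^*$-algebra $A$ \emph{decomposes} over a class of algebras if, for every finite $F\subseteq A$ and $\eps>0$, there are subalgebras $C,D,E\ni1_A$ in the class and a positive contraction $h\in E$ such that
$$\|[h,x]\|<\eps,\quad hx\in_\eps C,\quad(1-h)x\in_\eps D,\quad h(1-h)x\in_\eps E\qquad(x\in F),$$
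and every contraction in $E$ is within $\eps$ of both $C$ and $D$. The class $\cD_0$ consists of the locally finite-dimensional unital algebras. For $\alpha>0$, the class $\cD_\alpha$ consists of those which decompose over $\bigcup_{\beta<\alpha}\cD_\beta$. The \emph{complexity rank} of $A$ is the least $\alpha$ with $A\in\cD_\alpha$, and $A$ has \emph{finite complexity} if there is such an $\alpha$.
\end{definition}

For an algebra, \emph{finite rank} will mean complexity rank less than $\omega$.

\begin{theorem}[\cite{WY,JW}]\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] Separable algebras of finite complexity are nuclear and satisfy the UCT.
\item[(b)] Each $\cD_\alpha$ is closed under finite direct sums, quotients and local approximation. Finite ranks are subadditive under tensor products.
\item[(c)] A unital UCT Kirchberg algebra with torsion-free $K_1$ has rank one. In rank one, $C,D,E$ can be chosen finite-dimensional with $E\subseteq C\cap D$.
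\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:perm}
\leavevmode
\begin{enumerate}
\item[(a)] If $A\in\cD_\alpha$, each separable subset of $A$ lies in a separable unital subalgebra belonging to $\cD_\alpha$.
\item[(b)] If $I$ is an AF ideal of a separable unital algebra $B$ and $B/I\in\cD_n$, then $B\in\cD_n$.
\item[(c)] If $B\in\cD_n$ is separable and $\cO_\infty$-stable, and $B'$ is unital and stably isomorphic to $B$, then $B'\in\cD_{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Induct on $\alpha$. Given a decomposition, apply the inductive hypothesis alternately to $E$ and to $C,D$, and take increasing unions. This gives a decomposition by separable algebras. Adjoin such algebras for countably many finite sets and tolerances, and iterate. For $\alpha=0$, adjoin finite-dimensional algebras instead.

(b) For $n=0$, use that extensions of AF algebras are AF. For $n>0$, decompose $B/I$ and take the preimages of $C,D,E$, which lie in $\cD_{n-1}$ by induction. Lift $h$ to a positive contraction $\hat h$. Use $(1-u)\hat h(1-u)$ as the cutting element, with $u$ far out in a quasicentral approximate unit of $I$.

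(c) Let $\cO$ be a nonzero corner of $\cO_\infty$ whose unit has class zero. Full properly infinite projections with equal $K_0$-classes are equivalent, so $B'\otimes\cO\cong B\otimes\cO\in\cD_{n+1}$. Write $B'\cong B'\otimes\cO_\infty$ so that a given finite set almost lies in $B'\otimes1$. Take a nontrivial projection $p\in\cO_\infty$, and projections $q_1\geq p$ and $q_2\geq1-p$ of class zero. Use $h=1\otimes p$ and $E=\C h+\C1$, and let $C,D$ be the algebras $B'\otimes q_i\cO_\infty q_i+\C1$.
\end{proof}

A convex cone of completely positive maps $S\to B$ is \emph{operator convex} if, together with $\vartheta$, it contains all maps $x\mapsto\sum_{i,j}b_i^*\vartheta(s_i^*xs_j)b_j$ with $s_i\in S$ and $b_i\in B$.

\begin{theorem}[{\cite[Section~4]{KR}}]\label{thm:KR}
Let $S$ be separable and nuclear. A completely positive map $T:S\to B$ is in the point-norm closure of an operator convex cone if, for every $x$, the element $T(x)$ is in the ideal generated by the values of the cone at $x$.
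\end{theorem}

\section{Thin walls}

We define thin walls, give a criterion for them, and verify the criterion for algebras of finite complexity.

\begin{definition}\label{def:wall}
Let $A$ be unital and let $F\subseteq A$ be finite. An \emph{$(F,\eps)$-wall} is a pair $(G,\kappa)$, where $G\ni1$ is a finite-dimensional subalgebra and $\kappa\in G$ is a positive contraction with
$$\|[\kappa,x]\|<\eps,\qquad(1-\kappa)x\in_\eps G\qquad(x\in F).$$
We say that $A$ has \emph{thin walls} if, for all $F,\eps,N$ and every finite set of pairs $a\lhd b$ in $A$, there is an $(F,\eps)$-wall such that each pair admits a contraction $v\in M_{1,N}(A)$ with
$$v^*v\approx_\eps1_N\otimes\kappa a\kappa,\qquad bv\approx_\eps v,\qquad\kappa v\approx_\eps0.$$
\end{definition}

For separable $A$, a \emph{wall sequence} is a sequence $(G_n,\kappa_n)$ of such pairs for which $\kappa=(\kappa_n)\in A_\infty$ commutes with $A$ and $(1-\kappa)A\subseteq G_\infty$. It remains one if $\kappa$ is replaced by $f(\kappa)$, where $f:[0,1]\to[0,1]$ is continuous and $f(1)=1$.

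A wall $(G',\kappa')$ \emph{refines} $G$ if $G\subseteq G'$ and $\kappa'$ commutes with $G$. If both $(G,\kappa)$ and such a $(G',\kappa')$ are $(F,\eps)$-walls, then $(G',\kappa\kappa')$ is an $(F,2\eps)$-wall.

\begin{lemma}\label{lem:refine}
Given a wall sequence and a finite-dimensional unital subalgebra $G\subseteq A$, there is a wall sequence with the same $\kappa\in A_\infty$ whose terms refine $G$.
\end{lemma}

\begin{proof}
Lift $x\mapsto(1-\kappa)x$ to order zero maps $\sigma_n:G\to G_n$. We may assume that $\sigma_n(1)=1-\kappa_n$. Let $q_n$ be the spectral projection of $\sigma_n(1)$ for $[t_n,1]$, where $t_n\to0$ slowly. The homomorphisms $\tau_n=\sigma_n(\cdot)\sigma_n(1)^{-1}q_n$ satisfy $\tau_n(x)-xq_n\to0$. So $q_n$ asymptotically commutes with $G$, and there are unital homomorphisms $\tau_n':G\to(1-q_n)A(1-q_n)$ with $\tau_n\oplus\tau_n'$ tending to the inclusion. Take $q_nG_nq_n\oplus\tau_n'(G)$ and $\kappa_nq_n+1-q_n$. Conjugate them by unitaries tending to $1$ which carry $\tau_n\oplus\tau_n'$ to the inclusion.
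\end{proof}

\begin{lemma}\label{lem:seq}
Suppose each $C_n$ has thin walls, and let $S\subseteq C_\infty$ be a separable subalgebra. There are finite-dimensional unital $G_n\subseteq C_n$ and a positive contraction $\kappa\in G_\infty\cap S'$ with $(1-\kappa)S\subseteq G_\infty$ and
\begin{equation}\label{eq:thin}
N[\kappa a]\leq[(1-8\kappa)_+a]\qquad(a\in S_+,\ N\geq1).
\end{equation}
\end{lemma}

\begin{proof}
For $c$ in a countable dense subset of $S_+$ and rational $t>0$, choose $a_1\lhd a_2$ in $C^*(c)$ which are Cuntz equivalent to $(c-2t)_+$ and $(c-t)_+$. These pairs lift by functional calculus. A diagonal argument gives $G_n$ and $\kappa$ such that each pair and each $N$ admit a contraction $v$ with $v^*v=1_N\otimes\kappa^2a_1$, $a_2v=v$ and $\kappa v=0$. Hence $N[\kappa a_1]\leq[(1-8\kappa)_+a_2]$. If $a\approx_tc$, then $[(a-3t)_+]\leq[a_1]$ and $[a_2]\leq[a]$ in $S$. Since $\kappa$ commutes with $S$, this gives \eqref{eq:thin}.
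\end{proof}

\begin{lemma}\label{lem:criterion}
Let $A$ be separable and unital. Suppose that for every $N$ and every finite set of pairs $a\lhd b$ there is a wall sequence such that, in $A_\infty$,
\begin{equation}\label{eq:weak}
N[\kappa a]\leq4[b],\qquad a\in\gen{(1-\kappa)b}.
\end{equation}
Then $A$ has thin walls, and every ideal of $A$ is generated by projections.
\end{lemma}

\begin{proof}
We use three statements. In the first two, the wall can be arbitrarily accurate and can serve finitely many data at once.

(1) \emph{If $a\lhd b$, there are a wall $(G,\kappa)$ and a projection $q$ with $bq\approx_\eps q$, $\kappa q\approx_\eps0$ and $(a-\eps)_+\in\gen q$.}
Choose $(a-\eps)_+\lhd a_1\lhd a_2$ in $C^*(a)$, and apply \eqref{eq:weak} to $a_1\lhd a_2$. For small $t$, the element $a_1$ is within $1/2$ of $\gen{(g(\kappa)a_2-t)_+}$, where $g=1$ on $[0,1-2t]$ and $g=0$ on $[1-t,1]$. Lift $g(\kappa)a_2$ to positive contractions in the $G_n$, and let $q_n$ be their spectral projections for $[t,1]$. For large $n$, the norm of $a_1$ modulo $\gen{q_n}$ is less than $1$, so $(a-\eps)_+\in\gen{q_n}$. Moreover $bq_n-q_n\to0$, and $f(\kappa_n)q_n\to0$ if $f$ vanishes on $[0,1-t]$. Use the wall $f(\kappa_n)$, with $f(1)=1$.

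The projection $q$ is equivalent to one in $\overline{bAb}$. So (1) proves the assertion about ideals.

(2) \emph{If $y\geq0$ and $a\in\gen y_+$, there is a wall refining a given finite-dimensional algebra with $N[(\kappa a\kappa-\eps)_+]\leq4[y]$.}
Indeed, $[(a-\eps/2)_+]\leq L[y_1]$ for some $L$ and some $y_1\lhd y_2$ in $C^*(y)$. Apply \eqref{eq:weak} to this pair and to $NL$, and use Lemma~\ref{lem:refine}.

(3) \emph{If $q$ is a projection and $16[a]\leq4[q]$, there is $y\geq0$ with $4[y]\leq[q]$ and $(a-\eps)_+\in\gen y$.}
This is a Glimm halving argument. If $\pi$ is irreducible and $\pi(a)\neq0$, then $\rank\pi(q)\geq4$. By Kadison transitivity, there is an order zero map $M_4\to qAq$ not killed by $\pi$. By (1), there is a projection $d$ with $4[d]\leq[q]$ and $\pi(d)\neq0$. By compactness, finitely many such projections $d_1,\dots,d_l$ generate an ideal containing $(a-\eps)_+$.

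Suppose the range of an order zero map $\sigma:M_4\to qAq$ generates $J=\gen{d_1,\dots,d_{i-1}}$. Since $J$ is generated by finitely many projections, we may cut $\sigma$ down so that $\sigma(1)\lhd c\in qJq$. Modulo $J$, the four copies of $d_i$ under $q$ give a homomorphism from $M_4$. Lift it to an order zero map $\sigma'$ into the closure of $(q-c)\gen{d_i}(q-c)$. Then $\sigma+\sigma'$ has order zero and generates $J+\gen{d_i}$. After $l$ steps, let $y$ be the image of $e_{11}$.

Now take $(G_1,\kappa_1)$ and $q$ as in (1), and put $a_1=(a-\eps)_+$. By (2), there is a wall $(G_2,\kappa_2)$ refining $G_1$ such that $a_2=(\kappa_2a_1\kappa_2-\eps)_+$ satisfies $16[a_2]\leq4[q]$. By (3), $a_3=(a_2-\eps)_+$ lies in $\gen y$ with $4[y]\leq[q]$. By (2) again, there is a wall $(G_3,\kappa_3)$ refining $G_2$ such that $a_4=(\kappa_3a_3\kappa_3-\eps)_+$ satisfies $N[a_4]\leq[q]$.

For $\kappa=\kappa_1\kappa_2\kappa_3$, we have $\|\kappa a\kappa-\kappa_1a_4\kappa_1\|\leq4\eps$. So there is a contraction $v=qv$ with $v^*v\approx_{5\eps}1_N\otimes\kappa a\kappa$. It satisfies $bv\approx_\eps v$ and $\kappa v\approx_\eps0$.
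\end{proof}

By Lemma~\ref{lem:seq}, thin walls imply \eqref{eq:weak}. Thus the ideals of a separable algebra with thin walls are generated by projections.

\begin{proposition}\label{prop:thin}
Every separable unital algebra $A$ of finite complexity has thin walls.
\end{proposition}

\begin{proof}
Induct on the rank. In rank zero, take $\kappa=0$. Otherwise, a sequence of decompositions gives subalgebras $E_\infty\subseteq C_\infty\cap D_\infty$ of $A_\infty$, formed from algebras with thin walls, and a positive contraction $h\in E_\infty\cap A'$ with
$$hA\subseteq C_\infty,\qquad(1-h)A\subseteq D_\infty,\qquad h(1-h)A\subseteq E_\infty.$$
Fix $N$ and $l$ pairs $a\lhd b$. To verify \eqref{eq:weak}, we first move the cut so that its overlap is small.

Let $G_\infty$ and $\lambda$ be given by Lemma~\ref{lem:seq} for $C^*(h,h(1-h)A)\subseteq E_\infty$. For $1\leq j\leq(N+1)l+1$, choose continuous functions on $[0,1]$ such that $f_j$ increases from $0$ to $1$, $f_j(1-f_j)\lhd g_j\lhd g_j'$, and the $g_j'\in C_0(0,1)$ are pairwise orthogonal. Choose $\ell\lhd\ell'$ with $\ell=1$ on $[0,1/8]$ and $\ell'=0$ on $[1/3,1]$.

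For each pair, lift the elements $bg_j'(h)\ell'(\lambda)\in G_\infty$ to orthogonal positive contractions in the $G_n$. Their spectral projections for $[1/2,1]$ define projections $q_j$ with
$$ag_j(h)\ell(\lambda)\leq q_j\leq2bg_j'(h)\ell'(\lambda).$$
In each simple summand of each $G_n$, the pigeonhole principle gives an index $j$ such that $N\rank q_j\leq\sum_{i\neq j}\rank q_i$ for all $l$ pairs. Let $\zeta_j\in G_\infty$ be the central projection of the summands where $j$ is chosen. Put
\begin{gather*}
h'=(1-\lambda)\sum_j\zeta_jf_j(h)+\lambda h,\\
y_1=\sum_j\zeta_jg_j(h)\ell(\lambda),\qquad y_2=\lambda h(1-h),\qquad y_3=|2h'-1|.
\end{gather*}
These lie in the commutative algebra generated by $1$, $h$ and the $\zeta_j(1-\lambda)$. They commute with $A$, because $\zeta_j(1-\lambda)$ commutes with $g(h)A$ for $g\in C_0(0,1)$. Since $(h'-h)A\subseteq E_\infty$, we still have $h'A\subseteq C_\infty$ and $(1-h')A\subseteq D_\infty$.

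In the commutative algebra, $\sum_j\sum_{i\neq j}\zeta_jg_i'(h)\ell'(\lambda)\leq3y_3$. Also, $y_1+y_3>0$ wherever $\lambda<1/8$, and $y_1+y_2>0$ wherever $y_3<1$. The choice of the $\zeta_j$ and \eqref{eq:thin} therefore give
$$N[y_1a]\leq[y_3b],\qquad N[y_2a]\leq[(y_1+y_3)a],$$
and hence
\begin{equation}\label{eq:cut}
N[(1-y_3)a]\leq2[b],\qquad a\in\gen{y_3b}.
\end{equation}

Apply Lemma~\ref{lem:seq} to $C^*(h'A)\subseteq C_\infty$ and to $C^*((1-h')A)\subseteq D_\infty$, obtaining $(G^C_\infty,\lambda_C)$ and $(G^D_\infty,\lambda_D)$. The elements
$$u_C=(2h'-1)_+(1-\lambda_C),\qquad u_D=(1-2h')_+(1-\lambda_D)$$
are orthogonal and commute with $A$. Spectral projections of their lifts, with thresholds tending slowly to zero, give orthogonal projections $p_C\in G_\infty^C$ and $p_D\in G_\infty^D$ acting as units on them. After conjugation by unitaries tending to $1$, the corresponding corners of $G_n^C$ and $G_n^D$ are orthogonal. With $1$, they span finite-dimensional algebras which make
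$$\kappa=1-u_C-u_D=(1-y_3)+(2h'-1)_+\lambda_C+(1-2h')_+\lambda_D$$
a wall sequence. By \eqref{eq:thin} and \eqref{eq:cut}, we have $N[\kappa a]\leq4[b]$ and $a\in\gen{y_3b}\subseteq\gen{(1-\kappa)b}$. Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{Representations with prescribed KK-theory}

We construct the model algebras $Q$, and the representations that will connect them to $A$.

Let $X$ be a finite partially ordered set, whose open sets are the upward closed sets. An algebra $S$ is \emph{over $X$} if it comes with a continuous map $\Prim S\to X$. Each open set $U$ then defines an ideal $S(U)$. Let $S_y$ be the ideal corresponding to $\{z:z\geq y\}$, and $S^y$ the quotient corresponding to $\{z:z\leq y\}$. An algebra is \emph{placed at $y$} if the map is constant with value $y$.

More generally, $B$ is \emph{filtered} if it comes with ideals $B_y$ such that $B_z\subseteq B_y$ for $z\geq y$. A representation $\sigma$ of $S$ on a Hilbert $B$-module $\cE$ is \emph{equivariant} if $\sigma(S_y)\cE\subseteq\cE B_y$ for all $y$. The group $KK(X;S,B)$ consists of the homotopy classes of \emph{Cuntz pairs}, that is, pairs of equivariant representations with compact difference \cite[Section~12]{Ga}. A filtered algebra is an algebra over the finite space of subsets of $X$, so part (a) below allows filtered targets.

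\begin{theorem}\label{thm:KKfacts}
Let all algebras be separable.
\begin{enumerate}
\item[(a)] \textup{(\cite{MN}; see also \cite[Section~2]{MN2}.)} The category $KK(X)$ is triangulated, and extensions with an equivariant completely positive section give triangles. If $R$ is placed at $y$, then $KK(X;R,B)=KK(R,B_y)$. If the identity of $\varinjlim S_n$ is approximated by equivariant completely positive contractions into the $S_n$, then $KK(X;\varinjlim S_n,B)\to\varprojlim KK(X;S_n,B)$ is onto.
\item[(b)] \textup{(\cite[Section~4]{MN}.)} Let $S,S'$ be nuclear algebras over $X$ whose ideals $S(U),S'(U)$ satisfy the UCT. A class inducing isomorphisms $K_*(S_y)\to K_*(S'_y)$ for all $y$ is invertible.
\item[(c)] \textup{(\cite[Theorem~E]{Ga}.)} Let $S,B$ be over $X$, with $S$ nuclear, $B$ $\cO_\infty$-stable, and each $B_y$ generated by a projection. Every class in $KK(X;S,B)$ comes from a homomorphism $\phi$ which is \emph{$X$-full}: $\phi(a)$ generates $B(U_a)$, where $U_a$ is the least open set with $a\in S(U_a)$.
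\end{enumerate}
\end{theorem}

Let $S$ be separable, unital and nuclear over $X$. Fix faithful unital representations $\pi_y$ of $S^y$, of infinite multiplicity, on separable Hilbert spaces $H_y$. For a separable filtered algebra $B$, let $\Pi=\bigoplus_y\pi_y\otimes1$ act on $\cH_B=\bigoplus_yH_y\otimes B_y$. Let $\Pi_0=\Pi\oplus0$ act on $\cH_B\oplus\ell^2(B)$. Both are equivariant. The next lemma is an ideal-related Voiculescu theorem; compare \cite{GR}.

\begin{lemma}\label{lem:absorb}
Let $F\subseteq S$ be finite and let $\eps>0$.
\begin{enumerate}
\item[(a)] There is $V$ in the algebraic sum $\bigoplus_yH_y\odot S_y$ with $V^*V=1$ and $\Pi(x)V\approx_\eps Vx$ for $x\in F$.
\item[(b)] For every equivariant representation $\sigma$ on a Hilbert $B$-module $\cE$, there is a unitary $U$ such that $U(\sigma\oplus\Pi_0)U^*-\Pi_0$ takes compact values, of norm less than $\eps$ on $F$.
\end{enumerate}
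\end{lemma}

\begin{proof}
(a) The maps $x\mapsto V^*\Pi(x)V$, with $V\in\bigoplus_yH_y\odot S_y$, form an operator convex cone. Its values at $x$ generate an ideal containing $S_y$ whenever $\pi_y(x)\neq0$. If a primitive ideal lying over $y$ does not contain $x$, then $\pi_y(x)\neq0$, and that primitive ideal does not contain $S_y$. By Theorem~\ref{thm:KR}, the identity is in the closure of the cone. Approximate it on $\{1\}\cup F\cup F^*F$, and normalize $V$.

(b) The zero part of $\sigma$ is absorbed by Kasparov stabilization, so let $\sigma$ be unital. Take increasingly accurate $V_n$ as in (a). Take a quasicentral partition of unity $\sum f_n^2=1$ by compact operators on $\cE$. Then $(\sigma(V_n)f_n)_n$ is an isometry into a multiple of $\bigoplus_yH_y\otimes\cE B_y$, which is a summand of $\cH_B$ by stabilization. With summable errors, it intertwines $\sigma$ and $\Pi$ up to compact operators which are small on $F$. Applying this to the infinite repeat of $\sigma$ gives $U$, as in Voiculescu's theorem.
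\end{proof}

\begin{lemma}\label{lem:KK}
Let $j:S\to Q$ be a unital equivariant homomorphism of separable nuclear algebras over $X$ which induces injections $S^y\to Q^y$. Let $B^{(1)}\to B^{(2)}\to\cdots$ be separable unital filtered algebras, with connecting maps surjective on the algebras and on their distinguished ideals, and with limit $B$. Let $\phi:S\to B$ be a unital equivariant homomorphism whose class is the image of $j^*\beta$, for some $\beta\in KK(X;Q,B^{(1)})$.

Let $F\subseteq S$ be finite, let $\eps>0$, and choose lifts $\tilde\phi(a)\in B^{(1)}$ for $a\in F$. For all large $m$, there is a unital equivariant representation $\psi$ of $Q$ on $B^{(m)}\oplus\cH_{B^{(m)}}$ such that $\psi-(0\oplus\Pi)$ takes compact values and
$$\psi(j(a))\approx_\eps\tilde\phi(a)\oplus\Pi(j(a))\qquad(a\in F).$$
\end{lemma}

\begin{proof}
Assume $1\in F$ and $\tilde\phi(1)=1$. Below, $\approx$ means equality on $F$ up to an error that can be made arbitrarily small. By the hypothesis on $j$, Lemma~\ref{lem:absorb}(b) holds for the representation $\Lambda=\Pi_0j$ of $S$.

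\emph{Claim.} If a Cuntz pair $(\alpha_0,\alpha_1)$ has class zero in $KK(X;S,B)$, then $u(\alpha_0\oplus\Lambda)u^*\approx\alpha_1\oplus\Lambda$ for some $u=e^{ic}$ with $c$ compact and self-adjoint.

Take a homotopy $(\alpha_0^t,\alpha_1^t)$ from this pair to a pair of equal representations. Apply Lemma~\ref{lem:absorb}(b) over $C([0,1],B)$ to its second component, obtaining unitaries $U_t$. Put $\chi_t=U_t(\alpha_0^t\oplus\Lambda)U_t^*$. Then $\chi_t(a)-\Lambda(a)$ is a norm continuous path of compact operators, and
$$\chi_1\approx\Lambda\approx U_0(\alpha_1\oplus\Lambda)U_0^*.$$
For a fine partition $0<t_1<\dots<t_n=1$, put $\tau=\bigoplus_i\chi_{t_i}$. A cyclic permutation matrix $e^{ih}$ approximately conjugates $\chi_0\oplus\tau$ to $\chi_1\oplus\tau$. The same holds for $e^{ih\otimes v}$, with $v$ far out in an approximate unit of the compact operators that is quasicentral for $\Lambda(S)$. Indeed, this unitary almost commutes with $1\otimes\Lambda(a)$ and acts almost as $e^{ih}$ on any given compact operator. Conjugate back by $U_0\oplus1$, and absorb $\tau$ into $\Lambda$. This proves the claim.

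Write $\beta=[\psi_0,\psi_1]$. Apply the claim to $(0\oplus\psi_0j,\ \phi\oplus\psi_1j)$ over $B$. Lift $c$ to $B^{(1)}$, obtaining a unitary $\tilde u$. Choose $U$ such that $U(\psi_1\oplus\Pi_0)U^*-\Pi_0$ is compact-valued and small on $j(F)$. Conjugate $0\oplus\psi_0\oplus\Pi_0$ by $(1\oplus U)\tilde u$ to get $\psi$.

Then $\psi(j(a))-\tilde\phi(a)\oplus\Lambda(a)$ is compact, and it is small over $B$. Hence it is small over $B^{(m)}$ for large $m$. In particular, $\psi(1)$ is a small compact perturbation of the projection onto $B^{(m)}\oplus\cH_{B^{(m)}}$. Make these projections equal by a unitary which is a small compact perturbation of $1$, and restrict.
\end{proof}

\begin{definition}
A \emph{model} is a separable, unital, nuclear, $\cO_\infty$-stable algebra $Q$ over $X$ with the following properties. It has finite rank, the map $\Prim Q\to X$ is onto, and each $Q_y$ is generated by a projection. Moreover, $Q$ lies in the triangulated subcategory of $KK(X)$ generated by copies of $\C$ placed at points.
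\end{definition}

By the five lemma, $KK(X;Q,\cdot\,)$ commutes with inductive limits of filtered algebras when $Q$ is a model. By Lemma~\ref{lem:perm}(c), full corners of models are models.

\begin{proposition}\label{prop:models}
Let $A$ be separable, unital and nuclear over $X$. Suppose $\Prim A\to X$ is onto and every $A(U)$ satisfies the UCT. There are models $Q^{(1)}\subseteq Q^{(2)}\subseteq\cdots$, with unital equivariant inclusions and limit $\hat Q$, and a unital equivariant homomorphism $j:A\to\hat Q$. This homomorphism is a $KK(X)$-equivalence and induces injections $A^y\to\hat Q^y$.
\end{proposition}

\begin{proof}
Let $\cP$ be the unital UCT Kirchberg algebra with $K_0=0$ and $K_1=\Z$. Let $\cT\subseteq\mathbb B(H)$ be a unital extension of $\cP$ by $\K$ whose index map is an isomorphism. Then $\cT$ is $KK$-contractible.

We first attach a cell to a model $Q$. Let $R$ be $\cO_\infty$ or $\cP$, placed at $y$. By Theorem~\ref{thm:KKfacts}(c), any given class in $K_0(Q_y)$ or $K_1(Q_y)$, respectively, comes from an embedding $f:R\to Q_y$. Put $q=f(1)$ and
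$$\cM=Q\oplus(qQ\otimes H),\qquad Q'=\K(\cM)+f(R)\otimes\cT.$$
This is a unital extension of $R\otimes\cP$, placed at $y$, by an ideal Morita equivalent to $Q$. Comparison with the extension $R\otimes\cT$ shows that $Q\to Q'$ completes $f$ to a triangle.

To see that $Q'$ is a model, only its rank needs checking. Decompose $\cP$ as in Theorem~\ref{thm:known}(c). The preimages in $\cT$ of the three algebras have the form $\K+G$, with $G$ finite-dimensional. Lift $h$ to $\tilde h\in\cT$ as in Lemma~\ref{lem:perm}(b). Then $0\oplus(q\otimes\tilde h)$ almost annihilates any given finite subset of $\K(\cM)$. So it decomposes $Q'$ over the algebras $\K(\cM)+f(R)\otimes G$. Take finite rank projections $p_n\uparrow1$ commuting with $G$. Such an algebra is the closed union of the algebras
$$\K\bigl(Q\oplus(qQ\otimes p_nH)\bigr)\oplus\bigl(f(R)\otimes(1-p_n)G\bigr).$$
Their ranks are bounded, independently of $n$ and $G$, by Lemma~\ref{lem:perm}(c). So $Q'$ has finite rank.

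Now let $Q^{(1)}$ be the sum of copies of $\cO_2$ placed at all points, with the zero class to $A$. We extend the class over successive cells. A cell attached along zero lets us put a prescribed element of $K_*(A_y)$ in the image. A cell attached along an element of the kernel kills that element. At each step, realize the class of $Q\to Q'$ by an $X$-full homomorphism, and cut $Q'$ down by the image of $1$. With a countable enumeration, the compatible classes induce isomorphisms $K_*(\hat Q_y)\to K_*(A_y)$.

In Lemma~\ref{lem:absorb}(a) for $\hat Q$, the entries of $V$ can be taken in the ideals $Q^{(n)}_y$ for some $n$. So Theorem~\ref{thm:KKfacts}(a),(b) gives an invertible class in $KK(X;\hat Q,A)$. A projection generating $Q_y^{(1)}$ generates every $Q^{(n)}_y$. Hence it generates $\hat Q_y$, and $\Prim\hat Q\to X$ is onto.

Realize the inverse class by an $X$-full homomorphism $j$. If $a$ is nonzero in $A^y$, then $y\in U_a$. So $\gen{j(a)}\supseteq\hat Q_y$, and $j(a)$ is nonzero in $\hat Q^y$. Finally, $j(1)$ is full. After a unitary conjugation, it is a full projection in $Q^{(n)}$ for all large $n$. Cut down by it.
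\end{proof}

\section{The reservoir construction}

In this section, $A$ is separable and unital with thin walls, and $Q$ is a model. We construct subalgebras of $A$ which are quotients of $Q$ modulo an AF ideal.

\begin{definition}
A \emph{frame} on a Hilbert $A$-module $\cH$ is a nondegenerate subalgebra $\fG\subseteq\K(\cH)$ which is a $c_0$-sum of elementary algebras. Its multipliers are the \emph{flat} operators. A \emph{framed representation} of $Q$ is a unital representation whose values are sums of a flat and a compact operator. A \emph{$\delta$-wall} for a set of operators is a flat positive contraction $k$ such that, for each $T$ in the set, $\|[k,T]\|<\delta$ and $(1-k)T$ is within $\delta$ of a flat operator.
\end{definition}

Frames pass to direct sums, to tensor products with Hilbert spaces, and to ranges of flat projections. Flatness of an operator between two modules refers to a frame on their direct sum in which both summands are flat. We use three facts.

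First, the flat operators form a product of type I factors. So there is a conditional expectation $\EE$ onto them.

Second, for an ideal $J$ of $A$, let $\|T\|_J$ be the norm of $T$ on $\cH/\cH J$. Say that $T$ is \emph{supported in $J$} if $\|T\|_J=0$. Let $1_J$ be the largest flat projection supported in $J$. Each summand of $\fG$ acts on $\cH/\cH J$ either faithfully or as zero. So $\|T\|_J=\|(1-1_J)T\|$ for flat $T$. If $T$ is flat, $c$ is compact, and $T+c$ is supported in $J$, it follows that $(1-1_J)T\in\fG$. Thus
\begin{equation}\label{eq:support}
T+c\in1_JT+\K(\cH J).
\end{equation}

Third, $J$ is generated by projections. So $\ell^2(J)$ is a direct sum of modules $eA$ with $e$ a projection \cite{MP}, and it has a frame.

\begin{lemma}\label{lem:local}
Let $\fG$ be a frame on $\cH$, let $F$ be a finite set of sums of flat and compact operators, and let $\delta>0$. For finitely many $i$, let $e_i\in A$ be a projection, and let $d_i$ be a projection matrix over $\fG$ supported in $\gen{e_i}$. For some frame $\fG'\supseteq\fG$, there are a $\delta$-wall $\kappa$ for $F$ and a flat projection $p$, both commuting with $\fG$, such that
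$$p\kappa=\kappa,\qquad[d_ip]\leq[e_i].$$
If $\cH=A$ and $e_i\in\fG$, we may arrange $[d_ip]\leq[e_i(1-p)]$.
\end{lemma}

\begin{proof}
We may assume that $F$ consists of compact operators. Choose a projection $d\in\fG$ such that $d\K(\cH)d$ almost contains $F$ and contains the entries of the $d_i$. Identify this algebra with a corner of some $M_n(A)$.

Amplify a wall sequence satisfying \eqref{eq:thin}. By Lemma~\ref{lem:refine}, make it refine $d\fG d+\C1$, and cut it down by $d$. Since $[d_i]\leq L[e_i]$ for some $L$, we have $[d_i\kappa]\leq[e_i(1-8\kappa)_+]$. For large $m$, the projection $p=\chi_{[1/2,1]}(\kappa_m)$ therefore satisfies the required inequalities. Use the wall $(2\kappa_m-1)_+$.

Both elements commute with $d\fG d$. So they extend to operators on $\cH$ which commute with $\fG$ and vanish on the summands of $\fG$ orthogonal to $d$. Let $\fG'$ be generated by $\fG$ and $dG_md$.
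\end{proof}

Let $F\subseteq Q$ be a finite set of self-adjoint contractions. Let $\psi$ and $\phi$ assign to its elements self-adjoint contractions on $\cH$ and $\cM$. An \emph{$(F,\delta)$-link} from $\psi$ to $\phi$ is a flat contraction $w:\cH\to\cM$ such that, for $x\in F$,
$$w\psi(x)\approx_\delta\phi(x)w,$$
and both $(1-w^*w)\psi(x)$ and $(1-ww^*)\phi(x)$ are within $\delta$ of flat operators. A composite of links is a link, and so is $(2ww^*-1)_+w$. In both cases the new tolerance tends to zero with $\delta$.

The next lemma shrinks the supports of a representation to those of a wall.

\begin{lemma}\label{lem:support}
For $F$ as above and $\eps>0$, there are a finite set $F'\subseteq Q$ and $\delta>0$ with the following property. Let $\psi$ be a framed representation on $\cH$, let $k$ be a $\delta$-wall for $\psi(F')$, and let $(J_y)$ be a filtration of $A$ with
$$\|k\psi(x)\|_{J_y}<\delta\qquad(x\in F'\cap Q_y).$$
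Then there are a framed representation $\psi'$, with each $\psi'(Q_y)$ supported in $J_y$, and an $(F,\eps)$-link from $\psi'$ to $\psi$. The frame on $\cH$ is unchanged.
\end{lemma}

\begin{proof}
Otherwise, take a sequence of counterexamples in which $\delta\to0$ and the sets $F'$ increase to a set that is dense in $Q$ and in each $Q_y$. We suppress the index $n$, and write $\approx$ if a difference tends to zero.

By Lemma~\ref{lem:absorb}(a), there are isometries $v=\psi(V):\cH\to\bigoplus_yH_y\otimes\cH$ with $v\psi(x)\approx\Pi(x)v$ for each $x$. Let the accuracy of $V$ improve slowly with $n$. Then, for each $g\in C_0(0,1)$, the operator $vg(k)$ is asymptotically flat, with range in $\bigoplus_yH_y\otimes1_{J_y}\cH$.

Let $p(t)$ be a norm continuous path of projections on $\ell^2(\Z)$, from the projection onto the coordinates $\geq1$ to the projection onto the coordinates $\geq0$. Consider the isometry
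$$T=1\oplus(1\otimes v):\ell^2(\Z)\otimes\cH\longrightarrow\cH\oplus\Bigl(\ell^2(\Z\setminus0)\otimes\bigoplus_yH_y\otimes\cH\Bigr).$$
On its target, let $\sigma=\psi\oplus(1\otimes\Pi)$, and let $P_0$ be the projection onto the coordinates $\geq1$. Since $P_0T=Tp(0)$, the operator
$$P_1=P_0+T\bigl(p(k)-p(0)\bigr)T^*$$
is a projection. It asymptotically commutes with each $\sigma(x)$.

The function $p(t)-p(0)-te_{00}$ vanishes at both endpoints. So $P_1$ is asymptotically flat. It also asymptotically commutes with the projection onto the submodule obtained by replacing each $H_y\otimes\cH$ with $H_y\otimes1_{J_y}\cH$. Compress $P_1$ to this submodule and perturb it to a flat projection $P$. Let $\cK$ be the range of $P$, and put $\phi=P\sigma(\cdot)P$. These maps are asymptotically multiplicative.

Let $w:\cK\to\cH$ be the projection to the first summand. Then $ww^*\approx c(k)$, where $c(t)=p(t)_{00}$ satisfies $c(0)=0$ and $c(1)=1$. Also,
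$$(1-w^*w)\phi(x)\approx P\bigl(0\oplus(1\otimes\Pi(x))\bigr)P,$$
which is flat. So $w$ is a link from $\phi$ to $\psi$ with tolerance tending to zero. For $x\in Q_y$, the second summand of $\sigma(x)$ is supported in $J_y$ on the submodule. Hence $\|\phi(x)\|_{J_y}\leq\|\psi(x)w\|_{J_y}\to0$.

It remains to make $\phi$ exactly multiplicative. Let $\mathfrak B_n$ be the algebra of flat plus compact operators on the $n$th module $\cK$, filtered by the ideals of operators supported in $J_y$. The maps $\phi$ define an equivariant homomorphism into $\prod\mathfrak B_n/\bigoplus\mathfrak B_n$. Choose a separable unital filtered subalgebra $B^{(1)}\subseteq\prod\mathfrak B_n$ containing the sequences $\phi(x)$, with $B^{(1)}_y$ containing lifts of the image of $Q_y$. Let $B^{(m)}$ be its image in $\prod_{n\geq m}\mathfrak B_n$.

Since $Q$ is a model, the class of the homomorphism lifts to some $B^{(m)}$. Apply Lemma~\ref{lem:KK} with $j=\mathrm{id}$, and evaluate at a large coordinate. This gives a unital representation $\psi'$ on $\cK\oplus\bigoplus_yH_y\otimes\cK J_y$ with $\psi'\approx_{\eps/2}\phi\oplus\Pi$ on $F$. Each $\psi'(Q_y)$ is supported in $J_y$. Moreover, $\psi'(x)-(0\oplus\Pi(x))$ is a limit of finite matrices over $\mathfrak B_n$, whose rows and columns of index $y$ are supported in $J_y$.

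Add $\Pi$ on $\bigoplus_yH_y\otimes\ell^2(J_y)$. By stabilization,
$$\cK J_y\oplus\ell^2(J_y)=1_{J_y}\cK\oplus\bigl((1-1_{J_y})\cK J_y\oplus\ell^2(J_y)\bigr)\cong1_{J_y}\cK\oplus\ell^2(J_y).$$
Keep the joint frame on $\cH$, $\cK$ and the modules $1_{J_y}\cK$, and choose any frames on the last summands. By \eqref{eq:support}, $\psi'$ is framed. Extended by zero, $w$ is an $(F,\eps)$-link from $\psi'$ to $\psi$. This is a contradiction.
\end{proof}

\begin{definition}\label{def:config}
Let $F\subseteq Q$ be a finite set of self-adjoint contractions. An \emph{$(F,\eta)$-configuration} consists of the following data.
\begin{enumerate}
\item[(C1)] A finite decomposition of Hilbert modules
$$A=\cM\oplus\bigoplus_i\C^{r_i}\otimes e_iA,$$
with projections $e_i\in A$, and functions $\phi:F\to\mathbb B(\cM)$ and $\theta_i:F\to M_{r_i}$ whose values are self-adjoint contractions. We write $\theta=\bigoplus_i\theta_i\otimes1$ for any multiplicities, and put $\rho=\phi\oplus\theta:F\to A$.
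\item[(C2)] A framed representation $\psi$ on $\cH$, an $(F,\eta)$-link $w$ from $\psi$ to $\phi$, and a flat projection $s$ on $\cM$ with $sw=0$.
\item[(C3)] Open sets $U_i\subseteq X$ such that $\psi(Q(U_i))$ is supported in $\gen{e_i}$, projections $s_i\in M_{r_i}$, and a column $V=(V_i)$ with $V_i\in\C^{r_i}\otimes Q(U_i)^m$. These satisfy
$$V^*V=1,\qquad s_iV_i=0,\qquad\theta(x)V\approx_\eta Vx\quad(x\in F),$$
and $\psi(V)(1-w^*w)^{1/2}$ is within $\eta$ of a flat operator.
\end{enumerate}
The second summand in (C1) is the \emph{reservoir}. If $G$ is the algebra of flat operators on $\cM$, the \emph{frozen algebra} is the finite-dimensional algebra
$$I=sGs\oplus\bigoplus_is_iM_{r_i}s_i\otimes1\subseteq A.$$
\end{definition}

Thus $\rho$ agrees approximately with a representation of $Q$ on the range of $w$, and is nearly flat elsewhere. The column $V$ lets us move the rest of that representation into the reservoir without touching $I$.

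\begin{lemma}\label{lem:step}
For every $\eps>0$ there is $\eta>0$, depending only on $\eps$, with the following property. Given an $(F,\eta)$-configuration, a finite set $F'\supseteq F$ of self-adjoint contractions and $\eta'>0$, there is an $(F',\eta')$-configuration such that:
\begin{enumerate}
\item[(a)] $\rho'(x)\approx_\eps\rho(x)$ for $x\in F$;
\item[(b)] $I\subseteq I'$, and $\rho'(x)c\in_{\eta'}I'$ for $x\in F'$ and all contractions $c\in I$;
\item[(c)] there are a unital representation $\sigma$ of $Q$ on a module $\cE$ and a contraction $T:\cE\to A$ with $1-TT^*\in I'$ and $\rho'(x)T\approx_{\eta'}T\sigma(x)$ for $x\in F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Steps 1 and 2, $\approx$ and ``near'' refer to $x\in F$ and to errors bounded by a universal function of $\eta$ that tends to zero. Extend $\phi$ and $\theta$ by zero outside $F$.

\emph{Step 1: embedding $\psi$ when room is unlimited.}
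Write $1_i=1_{\gen{e_i}}$. Let $\Phi=\phi\oplus\theta$ act on
$$\cM^+=\cM\oplus\bigoplus_i\C^{r_i}\otimes(1_i\cH)^m.$$
The operator $Y=\psi(V)(1-w^*w)^{1/2}$ satisfies $Y\psi(x)\approx\theta(x)Y$. Its $i$th component is supported in $\gen{e_i}$ and killed by $s_i$. So $Y$ is near a flat operator $Y'$ with the same two properties. The polar part of the column $(w,Y')$ is a flat isometry $W:\cH\to\cM^+$. It is killed by $s\oplus\bigoplus_is_i$, and $W\psi(x)\approx\Phi(x)W$.

In the $2\times2$ matrix $W\psi(x)W^*$, the first entry is near $ww^*\phi(x)$. The other three are near flat operators, since $Y\psi(x)\approx\theta(x)Y'$. So $\Phi(x)-W\psi(x)W^*$ is near a flat operator. Define, for all $x\in Q$,
$$\Phi'(x)=W\psi(x)W^*+(1-WW^*)\EE(\Phi(x))(1-WW^*).$$
Then $\Phi'\approx\Phi$ on $F$.

\emph{Step 2: the new reservoir.}
It will be indexed by $y\in X$, with open sets $\{z:z\geq y\}$. Since $\pi_y(V_i)=0$ unless $y\in U_i$, we have isometries
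$$W_y=\pi_y(V):H_y\longrightarrow\bigoplus_{i:\,y\in U_i}\C^{r_i}\otimes H_y^m.$$
Take $V^\circ=(V_y^\circ)$ from Lemma~\ref{lem:absorb}(a) for $(F',\eta')$. Choose nonzero finite rank positive contractions $u_y$ on $H_y$ with $u_yV^\circ_y=V_y^\circ$, whose commutators with $\pi_y(F')$ are very small compared with $\eta'$. Choose finite rank projections $t_{iy}$ on $H_y^m$ such that $t_y=\bigoplus_i1\otimes t_{iy}$ fixes the range of $w_y=W_yu_y$. On the range of $t_y$, put
$$\theta_y'(x)=t_y\bigl(W_y\pi_y(x)W_y^*+(1-W_yW_y^*)\theta(x)(1-W_yW_y^*)\bigr)t_y,$$
and put $V'_y=W_yV_y^\circ$. Then $\theta'_y\approx\bigoplus_i\theta_i\otimes t_{iy}$ on $F$. Also $V'^*V'=1$, and $\theta'(x)V'\approx_{\eta'}V'x$ on $F'$.

\emph{Step 3: fitting both into $A$.}
Let $F_1\supseteq F'$ be a finite set of self-adjoint contractions whose span contains the entries of $V'$. Let $\delta_1$ be very small in terms of $V'$ and $\eta'$. Let $F_2\supseteq F_1$ and $\delta_2\leq\delta_1$ be given by Lemma~\ref{lem:support} for $(F_1,\delta_1)$. The choices below are made with errors much smaller than $\delta_2$.

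A quasicentral approximate unit gives a wall $u$ for $\psi(F_2)$ which is a finite rank element of the frame on $\cH$. Choose a projection $d$ in that frame such that $Wu$ has range in $\cM\oplus\bigoplus_i\C^{r_i}\otimes(1_id\cH)^m$.

Let $L_y$ be the least ideal supporting $\psi(Q_y)$. It is generated by projections. So the compact operators $u\psi(x)$, for $x\in F_2\cap Q_y$, approximately factor through a finitely generated projective module supported in $L_y$. Adjoin these modules to $\cM\oplus\cH$, each with the frame $\C1$. Let $d_y$ be the projection onto the sum of those with index $z\geq y$. If $y\in U_i$, then $d_y$ is supported in $L_y\subseteq\gen{e_i}$.

Apply Lemma~\ref{lem:local} to $\psi(F_2)$ and to the operators in these factorizations. We obtain a finer frame, a wall $\kappa$ and a projection $p$ with
$$m[1_idp]+\sum_{y\in U_i}\rank(t_{iy})[d_yp]\leq[e_i].$$
So there are projections $e_y'\in A$ equivalent to $d_yp$, and decompositions
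$$e_iA\cong(1_idp\cH)^m\oplus\mathcal N_i\oplus\bigoplus_{y\in U_i}t_{iy}H_y^m\otimes e_y'A.$$
After tensoring with $\C^{r_i}$ and summing over $i$, the last terms form the new reservoir. The other terms, together with $\cM$, form
$$\cM'=t\cM^+\oplus\bigoplus_i\C^{r_i}\otimes\mathcal N_i,\qquad t=1_\cM\oplus\bigoplus_i1\otimes(1_idp)^{\oplus m}.$$
Give $\mathcal N_i$ the frame $\C1$, and put $\phi'=t\Phi't\oplus\theta$. Since $t$ commutes with $\Phi$, statement (a) holds if $\eta$ is small enough.

\emph{Step 4: the new link.}
Put $k=u\kappa$ and $J_y=\gen{e_y'}$. These ideals form a filtration, and $k$ is a $\delta_2$-wall for $\psi(F_2)$. For $x\in F_2\cap Q_y$, the operator $k\psi(x)$ approximately factors through $d_yp$, so $\|k\psi(x)\|_{J_y}<\delta_2$. Lemma~\ref{lem:support} gives a framed representation $\psi'$ with $\psi'(Q_y)$ supported in $\gen{e_y'}$, and an $(F_1,\delta_1)$-link $w_2$ from $\psi'$ to $\psi$.

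Since $p$ commutes with $W$, the flat operator $w_1=Wk$ has range in $t\cM^+$. We have $\phi'(x)w_1=tW\psi(x)k$. Also, $(1-w_1w_1^*)\phi'(x)$ differs from $tW(1-k^2)\psi(x)W^*t$ by a flat operator. So $w_1$ is an $(F_1,2\delta_2)$-link from $\psi$ to $\phi'$.

Let $s'$ and $s_y'$ be the spectral projections of $w_1w_1^*$ and $w_yw_y^*$ for $[0,1/2]$. Put
$$w'=(2w_1w_1^*-1)_+w_1w_2.$$
Then $s'w'=0$ and $s_y'V_y'=0$. By the choice of $F_1$ and $\delta_1$, these data form an $(F',\eta')$-configuration.

\emph{Step 5: statements (b) and (c).}
Let $\sigma=\psi\oplus\bigoplus_y\pi_y\otimes1_{e_y'A}$, let $T_0=w_1\oplus\bigoplus_yw_y\otimes1$, and let $b=T_0T_0^*\in A$. Then $T_0$ almost intertwines $\sigma$ and $\rho'$ on $F'$, so $b$ almost commutes with $\rho'(F')$. These errors are very small compared with $\eta'$. Statement (c) holds with $T=\max(b,1/2)^{-1/2}T_0$, because $1-TT^*=(1-2b)_+$.

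Let $G''\subseteq A$ be the sum of the flat operators on $\cM'$ and the matrix algebras of the new reservoir. Then $I'$ is the corner of $G''$ given by $\chi_{[0,1/2]}(b)$. By construction $I\subseteq G''$ and $bI=0$, so $I\subseteq I'$. For a contraction $c\in I$, the element $b\rho'(x)c=[b,\rho'(x)]c$ is very small, and $(1-b)\rho'(x)c$ is very close to $G''$. This gives (b).
\end{proof}

\begin{proposition}\label{prop:limit}
For every $\eps>0$ there is $\eta>0$, depending only on $\eps$, with the following property. For every $(F,\eta)$-configuration, there is a unital subalgebra $B\subseteq A$ of finite rank which contains the frozen algebra and satisfies $\rho(x)\in_\eps B$ for $x\in F$.
\end{proposition}

\begin{proof}
Choose finite sets $F=F_0\subseteq F_1\subseteq\cdots$ of self-adjoint contractions which generate $Q$. Choose $\eta_n\to0$ as in Lemma~\ref{lem:step} for $2^{-n-1}\eps$, and put $\eta=\eta_0$. The lemma gives $(F_n,\eta_n)$-configurations with maps $\rho_n$, frozen algebras $I_n$, and pairs $(\sigma_n,T_n)$ as in (c).

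For $x\in\bigcup F_n$, let $\hat x=\lim\rho_n(x)$. Let $I_*=\overline{\bigcup I_n}$, and let $B$ be generated by $1$, $I_*$ and all the $\hat x$. By (b), $I_*$ is an AF ideal of $B$. Let $f$ be a noncommutative polynomial in a finite tuple $x$ from $\bigcup F_n$. By (c),
$$\|f(\hat x)+I_*\|\leq\limsup_n\|f(\hat x)T_nT_n^*\|=\limsup_n\|T_n\sigma_n(f(x))T_n^*\|\leq\|f(x)\|.$$
So $B/I_*$ is a quotient of $Q$. By Theorem~\ref{thm:known}(b) and Lemma~\ref{lem:perm}(b), $B$ has finite rank.
\end{proof}

\section{Main results}

It remains to find a first configuration. We detach a reservoir by one cut through a finite-dimensional part of $A$. The same cut gives the required decomposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (iii) implies (i). Assume (i). By Theorem~\ref{thm:known}, $A$ and its quotients are nuclear and satisfy the UCT. Hence so do its ideals. Proposition~\ref{prop:thin} gives thin walls, so (ii) holds.

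Assume (ii). Fix a finite set $F\subseteq A$ of self-adjoint contractions and $\eps>0$, and take $\eta$ from Proposition~\ref{prop:limit}. Below, $\approx$ denotes an error which can be made as small as we wish.

\emph{The reservoir.}
Take a wall sequence satisfying \eqref{eq:thin}, and put $g=(1-8\kappa)_+$. Every $a\in A$ lies in the ideal of $A_\infty$ generated by $g^2a$. Apply Theorem~\ref{thm:KR} to the inclusion $A\to A_\infty$ and the cone of maps $a\mapsto\sum_lc_l^*g^2ac_l$. Then pass to a large coordinate and normalize the column $(gc_l)_l$. We obtain an arbitrarily accurate wall $(G,k)$ for $F$, and a column $v\in A^m$ with
$$v^*v=1,\qquad\chi_{[0,1/8]}(k)v=v,\qquad av\approx va\quad(a\in F).$$

Let $r=\chi_{[0,1/2)}(k)$. Write $rGr=\bigoplus_{i=1}^dM_{r_i}$, with a minimal projection $f_i$ in each summand. Then $rA=\bigoplus_i\C^{r_i}\otimes f_iA$, and $v=(v_i)$ with $v_i\in\C^{r_i}\otimes(f_iA)^m$. Let $\EE:A\to G$ be a conditional expectation. Let $\theta_i(a)$ and $s_i$ be the components of $r\EE(a)r$ and $\chi_{(1/8,1/2)}(k)$. Then $\theta(a)v\approx va$ and $s_iv_i=0$.

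\emph{The model.}
Map $\mathfrak p\in\Prim A$ to $\{i:f_i\notin\mathfrak p\}$, and let $X$ be the image, ordered by inclusion. With $U_i=\{y:i\in y\}$, we have $A(U_i)=\gen{f_i}$. Take $j:A\to\hat Q$ from Proposition~\ref{prop:models}.

Apply Lemma~\ref{lem:KK} to the constant system $A$, the identity of $A$, and the inverse of $[j]$. We obtain a unital equivariant representation $\psi$ of $\hat Q$ on $\cH=A\oplus\cH_A$, equal to $0\oplus\Pi$ modulo compact operators. It satisfies
$$\psi(j(a))\approx a\oplus\Pi(j(a))$$
for $a\in F$ and for the entries $a$ of the $v_i$.

Let $Q=Q^{(n)}$ with $n$ large. Choose distinct self-adjoint contractions $x_a\approx j(a)$ in $Q$, for $a\in F$. Choose a column $V\approx j(v)$ with $V_i\in\C^{r_i}\otimes Q(U_i)^m$, $s_iV_i=0$ and $V^*V=1$. Put $\theta_i(x_a)=\theta_i(a)$.

\emph{The configuration.}
Apply Lemma~\ref{lem:local} to the module $A$ with frame $G$. We obtain a finer frame $G'$, an accurate wall $\kappa$ for $F$ and the entries of the $v_i$, and a projection $p$ with $[f_ip]\leq[f_i(1-p)]$. Put
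\begin{gather*}
e_i=f_i(1-p),\qquad r'=r(1-p),\qquad\cM=(1-r')A,\\
\phi(x_a)=(1-r')a(1-r'),\qquad s=(1-p)\chi_{[1/2,7/8]}(k).
\end{gather*}
Then $A=\cM\oplus\bigoplus_i\C^{r_i}\otimes e_iA$ and $\gen{e_i}=A(U_i)$.

Frame $\cM\oplus A$ by the corresponding corner of $M_2(G')$. Since the $\pi_y$ have infinite multiplicity, frames on the modules $\ell^2(A_y)$ give a frame on $\cH_A$ for which $\Pi$ is flat. Define $w:\cH\to\cM$ by $w(\xi,\xi')=\kappa\xi$. As $p\kappa=\kappa$, this is a link with $sw=0$. Moreover,
$$\psi(V)(1-w^*w)^{1/2}\approx v(1-\kappa^2)^{1/2}\oplus\Pi(j(v))$$
is nearly flat. So we have an $(\{x_a\},\eta)$-configuration, with
$$\rho(x_a)=(1-r')a(1-r')+r'\EE(a)r'.$$
Let $B$ be the subalgebra of finite rank given by Proposition~\ref{prop:limit}.

\emph{The decomposition.}
Let $f:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[3/8,5/8]$, and supported in $[1/4,3/4]$. Put $s_-=(1-p)\chi_{(1/8,1/2)}(k)$ and
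\begin{gather*}
h=1-(1-p)f(k),\qquad C=B,\\
D=(1-p)G+\C1,\qquad E=s_-Gs_-+sGs+\C1.
\end{gather*}
The first two summands of $E$ lie in the frozen algebra. So $h\in E\subseteq C\cap D$.

Let $a\in F$ and $c=\EE(a)$. Then $c$ commutes with $p$ and almost commutes with $k$. Also $f(k)a\approx f(k)c$ and $ra\approx rc$. Hence $[h,a]\approx0$ and $(1-h)a\approx(1-h)c\in D$. The function $f(1-f)$ is supported in $[1/4,3/8]\cup[5/8,3/4]$, so $h(1-h)a$ is close to $E$. Finally,
$$h\bigl(a-\rho(x_a)\bigr)\approx(1-p)\bigl(1-f(k)\bigr)\bigl(rc(1-r)+(1-r)cr\bigr)\approx0,$$
because $(1-f(k))r$ and $(1-f(k))(1-r)$ are fixed continuous functions of $k$. Since $h\in B$ and $\rho(x_a)\in_\eps B$, we get $ha\in_{2\eps}C$.

The algebra $C$ has finite rank, and $D,E$ are finite-dimensional. Thus $A\in\cD_\omega$, which is (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:omega}]
By Lemma~\ref{lem:perm}(a) and Theorem~\ref{thm:main}, an algebra of finite complexity is locally in $\cD_\omega$. So it belongs to $\cD_\omega$ by Theorem~\ref{thm:known}(b).
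\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:roe}]
The algebra $A=C^*_u(Z)$ is nuclear exactly when $Z$ has property~A \cite{BO}. So the condition is necessary, by Lemma~\ref{lem:perm}(a) and Theorem~\ref{thm:known}(a).

Assume property~A. For a partition of $Z$, let $\partial_R$ be the set of points whose closed $R$-ball leaves their block. We use \cite[Proposition~2.1]{GLZZ}: given a finite colouring of $Z$ and numbers $m,R$, there are a uniformly bounded partition and an injection
$$\partial_R\times\{1,\dots,m\}\longrightarrow Z\setminus\partial_R$$
which preserves colours and has bounded displacement.

We first show that $A$ has thin walls. Fix finitely many pairs $a\lhd b$. By property~A, each $a$ generates the same ideal as its diagonal \cite{CW}. So $(a-\eps)_+\in\gen{\chi_{T_0}}$, where $T_0=\{z:a_{zz}>t\}$ and $t>0$ is small. Let $T$ be a maximal $R_0$-separated subset of $T_0$. Then $\gen{\chi_T}=\gen{\chi_{T_0}}$, and $\chi_Ta\chi_T\geq(t/2)\chi_T$ for large $R_0$. So there is a partial isometry $u$ with $u^*u=\chi_T$ and $bu=u$. Write $(a-2\eps)_+=\sum_{l=1}^Lx_l^*\chi_Tx_l$, with one $L$ for all pairs.

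Colour $Z$ by membership in the sets $T$, and take $m=NL$. Let $\kappa(z)=(1-\delta(z)/R)_+$, where $\delta(z)$ is the distance from $z$ to the complement of its block. This function is $1/R$-Lipschitz and supported in $\partial_R$. The algebra of block diagonal operators is locally finite-dimensional. So, for large $R$, a small perturbation of $\kappa$ is an arbitrarily accurate wall.

The injection gives a partial isometry $\mu$ from $NL$ copies of $\chi_{T\cap\partial_R}$ into $\chi_{T\setminus\partial_R}$. Put $v=u\mu\bigl(1_N\otimes(\chi_T\kappa x_l)_l\bigr)$. For large $R$, we have
$$v^*v\approx_{3\eps}1_N\otimes\kappa a\kappa,\qquad bv=v,\qquad\kappa v\approx_\eps0.$$
Thus $A$ has thin walls.

Consider countable inverse semigroups of partial translations of $Z$ whose idempotents form a Boolean algebra containing, for every $R$, a finite partition of $Z$ into $R$-separated sets. Each generates the reduced algebra of a second countable, Hausdorff, principal, ample groupoid. Nuclearity and thin walls are witnessed by finitely many elements at a time. So, by closing off, every finite subset of $A$ lies in such a subalgebra which is nuclear and has thin walls.

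The groupoid is then amenable \cite{BO}. The ideals of the subalgebra come from open invariant sets, and satisfy the UCT by \cite{Tu}. By Theorem~\ref{thm:main}, $A$ is locally in $\cD_\omega$. Hence $A\in\cD_\omega$.
\end{proof}

\end{document}
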